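\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\List}{\operatorname{List}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\aca}{\mathbf{ACA_0}}
\newcommand{\pica}{\mathbf{\Pi^1_1}\textbf{-}\mathbf{CA}}

\title[From the gap condition to directed immersion]{From Friedman's gap condition\\ to the immersion of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.-H.~Liu and I.~Muzi have shown that the finite digraphs in which no path changes direction $k$ times are well quasi ordered by strong immersion. We determine the exact logical strength of this theorem: over $\aca$, it is equivalent to the well foundedness of the ordinal $\psi_0(\Omega_\omega^2\cdot\Omega)$. Hence it cannot be proved from $\Pi^1_1$-comprehension, even with full induction. It is strictly stronger than Friedman's theorem on the gap condition and than the graph minor theorem for bounded tree-width. The upper bound is obtained via nested Kruskal derivatives.
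\end{abstract}

\maketitle

\section{Introduction}

All digraphs in this paper are finite and loopless, and they may have parallel edges. A \emph{weak immersion} of a digraph $H$ into a digraph $G$ consists of
\begin{itemize}
\item an injection $f$ from the vertices of $H$ to the vertices of $G$, and
\item pairwise edge-disjoint directed paths in $G$, one from $f(x)$ to $f(y)$ for each edge from $x$ to $y$ in $H$.
\end{itemize}
The immersion is \emph{strong} if none of these paths has an inner vertex in the range of~$f$. A \emph{thread} is a digraph whose underlying graph is a path. Its \emph{pivots} are the vertices of in-degree two or out-degree two. A thread with $k$ pivots is called a \emph{$k$-alternating path}. Recall that a sequence $a_0,a_1,\dots$ is \emph{bad} if there are no $i<j$ with $a_i\leq a_j$, and that a well quasi order is a quasi order without infinite bad sequences. Long alternating paths give rise to infinite antichains of digraphs. Liu and Muzi~\cite{liu-muzi} have proved the converse: for each $k$, the digraphs without a $k$-alternating path are well quasi ordered by strong immersion. This remains true when the vertices have labels in a well quasi order and $f$ is required to weakly increase the labels.

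Theorems of this type are a major source of concrete independence results. The standard example is H.~Friedman's extension of Kruskal's theorem by a gap condition~\cite{simpson85}. It is unprovable in $\pica_0$, the strongest of the five main systems of reverse mathematics~\cite{simpson09}. Since the gap condition was designed with ordinal notations in mind, it is important to know how much of its strength is present in theorems that graph theorists prove for their own reasons. Friedman, N.~Robertson and P.~Seymour~\cite{frs} have shown that Friedman's theorem is equivalent to the graph minor theorem for bounded tree-width. Both are equivalent to the well foundedness of $\psi_0(\Omega_\omega)$, over $\aca$ (see~\cite{krombholz-rathjen}). For the full graph minor theorem and for the immersion theorem on undirected graphs~\cite{rs23}, the published lower bounds stop at the same ordinal. In particular they do not reach $\psi_0(\Omega_\omega\cdot\varepsilon_0)$, the proof-theoretic ordinal of the theory $\pica$ with full induction.

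We show that the theorem of Liu and Muzi goes well beyond both ordinals, and we locate it precisely. The ordinal notations are recalled in Section~\ref{sect:prelim}.

\begin{theorem}\label{thm:main}
The following are equivalent over $\aca$:
\begin{enumerate}[label=(\roman*)]
\item For every $k$, the digraphs without a $k$-alternating path are well quasi ordered by strong immersion.
\item For every $k$, the simple planar digraphs without a $k$-alternating path are well quasi ordered by weak immersion.
\item The notation system for $\psi_0(\Omega_\omega^2\cdot\Omega)$ is well founded.
\end{enumerate}
Furthermore, the maximal order types of the orders in (i) lie below $\psi_0(\Omega_\omega^2\cdot\Omega)$ and have this ordinal as their supremum. The same holds for the orders in (ii).
\end{theorem}

The case $k=6$ of (i) is already unprovable in $\pica$ (Corollary~\ref{cor:unprovable}). For the version with labels we obtain an equivalence with a well ordering principle (Theorem~\ref{thm:labelled}). We do not settle how these statements compare to the full graph minor theorem. Our ordinal lies inside the interval that M.~Krombholz and M.~Rathjen~\cite{krombholz-rathjen} give for the latter.

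Let us explain where the strength comes from. Consider a tree whose edges point away from the root and have multiplicities. An immersion can only route $n$ parallel edges along a path on which every multiplicity is at least~$n$. So a gap condition appears on its own, with no bound on the gap labels. It differs from Friedman's condition in two ways: labels can increase, and infima need not be preserved, because different edges can share a route. Our analysis has four steps.
\begin{enumerate}
\item We represent ordinal terms by labelled trees with multiple edges. The coefficients of $\Omega_\omega^2$ and $\Omega_\omega$ are stored behind a bundle that is thicker than all other bundles of the same tree. A finite multiplicity cannot play the role of $\omega$ in general, but the normal form condition on ordinal terms excludes all harmful embeddings.
\item We replace the labels by digraphs, at the price of a few pivots.
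\item Conversely, we show that the trees which omit a given tree are described by nested Kruskal derivatives of simpler orders. An ordinal assignment measures the simplification.
\item We reduce arbitrary digraphs without long alternating paths to trees.
\end{enumerate}

We end the introduction with an account of the earlier work on which we build. The representation of ordinal terms by trees goes back to Friedman~\cite{simpson85}. Krombholz and Rathjen~\cite{krombholz-rathjen} have proposed to pass $\Omega_\omega$ by combining gap labels with labels from a well order, and they have suggested immersions as a place to look for such a combination. Kruskal derivatives are due to A.~Freund~\cite{freund-gap}, who has shown that their iteration yields the gap condition. We use a version of his reconstruction in Lemma~\ref{lem:trees}. Upper bounds via the exclusion of an element originate with D.~de Jongh and R.~Parikh~\cite{dejongh-parikh} and D.~Schmidt~\cite{schmidt}. Our syntactic treatment is close to those of Rathjen and A.~Weiermann~\cite{rathjen-weiermann} and of R.~Hasegawa~\cite{hasegawa}. The proof by Liu and Muzi relies on I.~K\v{r}\'i\v{z}'s theorem~\cite{kriz} on the gap condition with ordinal labels. We do not use that theorem, but Lemma~\ref{lem:blocks} adapts their method of splitting blocks along minimum cuts. The rest of their structure theory is replaced by the ladder theorem of T.~Huynh, G.~Joret, P.~Micek, M.~Seweryn and P.~Wollan~\cite{ladder}.

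\section{Weighted trees and ordinal terms}\label{sect:prelim}

This section introduces the two kinds of objects that we will compare. A function $e$ between sets with binary relations is a \emph{quasi embedding} if $e(a)\leq e(b)$ implies $a\leq b$. Such a function preserves bad sequences. None of our arguments requires that the auxiliary relations are transitive.

A \emph{weighted tree} is a finite rooted tree in which each node $s$ has an integer weight $|s|\geq1$ and a label $\ell(s)$ from a set with a relation~$\leq$. One should think of $|s|$ as the number of parallel edges that enter~$s$. By a \emph{subtree} we always mean a node together with all its descendants.

\begin{definition}
Let $f:S\to T$ be an injection between weighted trees. Assume that we always have $\ell(s)\leq\ell(f(s))$, and that $f(s)$ is a proper descendant of $f(r)$ whenever $s$ is a child of~$r$. In this situation, the \emph{route} of $s$ is the path from $f(r)$ to $f(s)$, with $f(r)$ removed. The route of the root $s$ is the entire path from the root of $T$ to~$f(s)$. We call $f$ a \emph{gap map} if, for each node $s$ other than the root, all nodes on the route of $s$ have weight at least~$|s|$. We call $f$ an \emph{immersion} if
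\begin{enumerate}[label=(\roman*)]
\item the route of each node $s$ meets the range of $f$ in $f(s)$ only, and
\item for each $t\in T$, the nodes whose routes contain $t$ have total weight at most~$|t|$.
\end{enumerate}
If there is an immersion, we write $S\preceq T$.
\end{definition}

Gap maps will be used for the lower bound and immersions for the upper bound. Immersions can be assembled from pieces:

\begin{lemma}\label{lem:glue}
Let $S'$ and $T'$ arise from $S$ and $T$ by contracting some disjoint subtrees to new leaves. Assume that each new leaf weighs at least as much as the root of its subtree. Let $f:S'\to T'$ be an immersion that maps old nodes to old nodes and new leaves to new leaves, such that the subtrees of corresponding leaves are related by~$\preceq$. Then we have $S\preceq T$.
\end{lemma}
\begin{proof}
Combine $f$ with the given immersions of subtrees. The total weight that passes through an old node does not increase. A contracted subtree of $T$ is entered by at most one route, which continues as the route of the root under the immersion into this subtree.
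\end{proof}

We use the collapsing functions of W.~Buchholz~\cite{buchholz}, in the common variant that includes exponentiation (cf.~\cite{krombholz-rathjen,simpson85}). Put $\Omega_0=0$ and $\Omega_n=\aleph_n$ for $0<n\leq\omega$, and write $\Omega=\Omega_1$. For $n<\omega$, let $C_n(\xi)$ be the least set that contains $\Omega_n\cup\{0,\Omega_\omega\}$, is closed under addition and $\gamma\mapsto\omega^\gamma$, and contains $\psi_m\zeta$ for all $m<\omega$ and $\zeta\in C_n(\xi)\cap\xi$ with $\zeta\in C_m(\zeta)$. Then $\psi_n\xi$ is the least ordinal outside $C_n(\xi)$. Note that we get $\psi_n0=\Omega_n$ for $n>0$.

The elements of $C_0(\varepsilon_{\Omega_\omega+1})$ are denoted by unique \emph{terms}. These are built from $0$ and $\Omega_\omega$ by Cantor normal forms and expressions $\psi_n\xi$ with $\xi\in C_n(\xi)$. A term $\gamma$ has \emph{level} $n$ if $\Omega_n\leq\gamma<\Omega_{n+1}$. Finite sets $G_n(\gamma)$ are defined by $G_n(0)=G_n(\Omega_\omega)=\emptyset$, by taking unions in the case of a Cantor normal form, and by
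\begin{equation*}
G_n(\psi_m\xi)=\begin{cases}\{\xi\}\cup G_n(\xi)&\text{if $m\geq n$},\\ \emptyset&\text{otherwise}.\end{cases}
\end{equation*}
We put $g_n(\gamma)=\max(G_n(\gamma)\cup\{0\})$. The following standard facts determine the terms and their order in a primitive recursive way.
\begin{enumerate}[label=(O\arabic*)]
\item The expression $\psi_n\xi$ is a term if, and only if, all elements of $G_n(\xi)$ lie below~$\xi$. It is then an $\varepsilon$-number of level~$n$. For such terms, $\psi_n\xi<\psi_n\zeta$ is equivalent to $\xi<\zeta$.
\item For terms $\gamma<\Omega_{n+1}$ and $\psi_n\xi$ with $\xi>0$, we have $\gamma<\psi_n\xi$ if, and only if, we have $g_n(\gamma)<\xi$.
\end{enumerate}

Let us abbreviate
\begin{equation*}
\kappa=\psi_0(\Omega_\omega^2\cdot\Omega),\qquad\kappa_0=\omega,\qquad\kappa_{r+1}=\psi_0(\Omega_\omega^2\cdot\kappa_r).
\end{equation*}
Any term below $\Omega_\omega^2\cdot\Omega$ can be uniquely written as
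\begin{equation*}
[\alpha,\beta,\delta]:=\Omega_\omega^2\cdot\alpha+\Omega_\omega\cdot\beta+\delta\qquad\text{with $\alpha<\Omega$ and $\beta,\delta<\Omega_\omega$}.
\end{equation*}
These triples are ordered lexicographically, and $G_n([\alpha,\beta,\delta])$ is the union of $G_n(\alpha)$, $G_n(\beta)$ and $G_n(\delta)$. The sequence $\kappa_0<\kappa_1<\dots$ has supremum~$\kappa$. To see this, consider $\gamma<\kappa$. By (O2), each element of $G_0(\gamma)$ has the form $[\alpha,\beta,\delta]$ with $\alpha<\kappa$. Induction on the size of $G_0(\gamma)$ yields an $r$ such that all these $\alpha$ lie below~$\kappa_r$. Then (O2) gives $\gamma<\kappa_{r+1}$.

\section{From ordinals to digraphs}\label{sect:lower}

In this section we prove the lower bound. We first turn ordinal terms into weighted trees, and then we remove the labels.

Each term below $\Omega_\omega$ is a weakly decreasing sum of additively principal terms, which we call its \emph{summands}. A summand $p$ has the form $\psi_n\xi$ or the form $\omega^\beta$ with $\beta<p$.

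\begin{definition}
For $\gamma<\kappa$ we construct a weighted tree $T(\gamma)$. The root has one child for each summand of $\gamma$, counted with multiplicity. We continue as follows:
\begin{enumerate}[label=(\roman*)]
\item The children of a node $\omega^\beta$ are the summands of~$\beta$.
\item The children of a node $\psi_n[\alpha,\beta,\delta]$ are the summands of $\delta$ and one additional node, called its \emph{marker}. The children of the marker are the summands of~$\beta$.
\end{enumerate}
The marker in (ii) has label $\alpha+1$, and all other nodes have label~$0$. The root has level~$0$, and a node that stands for a summand has the level of this summand. All markers have level $N$, the least number above the levels of the other nodes. A node of level $n$ has weight $n+1$.
\end{definition}

For $\gamma<\kappa_{r+1}$, all labels of $T(\gamma)$ lie below $\kappa_r$, by (O2). Nodes of the form (ii) are called \emph{$\psi$-nodes}, and we write $\arg(\psi_n\xi)=\xi$. Fact (O1) has the following consequence.
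\begin{equation}\tag{$\star$}\label{eq:args}
\parbox{.85\textwidth}{If $q'$ is a $\psi$-node in the subtree of a $\psi$-node $q$, and no $\psi$-node on the path from $q$ to $q'$ has smaller level than $q$, then $\arg(q')\leq\arg(q)$.}
\end{equation}

The number $N$ depends on $\gamma$. So the route of a marker can run through ordinary nodes of another tree. The main point of the next proof is that this does no harm.

\begin{proposition}\label{prop:trees-lower}
If there is a gap map $f:T(\gamma)\to T(\gamma')$, then we have $\gamma\leq\gamma'$.
\end{proposition}
\begin{proof}
Let $N$ be the level of the markers in $T(\gamma)$. The letters $p$ and $q$ range over those nodes of $T(\gamma)$ and $T(\gamma')$ that stand for summands. We say that $p$ \emph{enters} $q$ if $f(p)$ lies in the subtree of $q$ and no node on the path from $q$ to $f(p)$, including its ends, has smaller level than~$p$. We claim that $p\leq q$ holds whenever $p$ enters~$q$.

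Let us first record what the claim implies for sums. Assume that the summands of $\beta$ and those of $\beta'$ occur as sets of siblings, that each summand of $\beta$ enters a summand of~$\beta'$, and that the claim holds for these pairs. Equal terms have subtrees of equal size. So if $p$ enters $q$ and $p=q$ holds as an equation between terms, then the subtree of $p$ is mapped onto the subtree of $q$, and no other summand enters~$q$. In the remaining case, the summands that enter $q$ are smaller than $q$, and so is their natural sum. This shows:
\begin{equation}\tag{$\dagger$}\label{eq:sums}
\parbox{.85\textwidth}{We have $\beta\leq\beta'$. In the case of equality, the subtrees of the summands of $\beta$ are mapped onto the subtrees of the summands of~$\beta'$.}
\end{equation}
The proposition follows by applying \eqref{eq:sums} to the children of the roots.

We prove the claim by induction on the total size of the subtrees of $p$ and~$q$. First assume $p=\omega^\beta$. If $q=\omega^{\beta'}$, then each summand of $\beta$ enters a summand of $\beta'$, and we conclude by~\eqref{eq:sums}. If $q$ is a $\psi$-node, then each summand of $\beta$ enters $q$. It cannot be equal to $q$, because the image of its subtree misses~$f(p)$. So all summands are smaller than the $\varepsilon$-number $q$, which yields $p<q$.

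Now assume $p=\psi_n[\alpha,\beta,\delta]$. We may assume that $q$ has level $n$, since a larger level gives $p<q$. If $q=\omega^{\beta'}$, then the children of $q$ have level at most $n<N$, so that they do not lie on the route of the marker of~$p$. Hence we have $f(p)\neq q$. Thus $p$ enters a summand of $\beta'$, and the induction hypothesis applies.

It remains to consider $q=\psi_n[\alpha^*,\beta^*,\delta^*]$. Only markers have positive labels. So the marker of $p$ is mapped to the marker of some $\psi$-node $q'$, which is equal to $f(p)$ or a descendant of it. Write $\arg(q')=[\alpha',\beta',\delta']$. The labels give $\alpha\leq\alpha'$, and \eqref{eq:sums} gives $\beta\leq\beta'$. All levels on the path from $q$ to $q'$ are at least $n$, so that \eqref{eq:args} yields
\begin{equation*}
[\alpha',\beta',\delta']\leq[\alpha^*,\beta^*,\delta^*].
\end{equation*}
We get $p<q$ unless $\alpha=\alpha'=\alpha^*$ and $\beta=\beta'=\beta^*$, which we now assume. Due to $\delta<\Omega_N$ we may also assume $\delta^*<\Omega_N$.

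Let $q''$ be the last $\psi$-node of level below $N$ on the path from $q$ to~$q'$. Two applications of \eqref{eq:args} give $\arg(q')\leq\arg(q'')\leq\arg(q)$. Hence we have $\arg(q'')=[\alpha,\beta,\delta'']$ with $\delta''\leq\delta^*$. Both $\beta$ and $\delta''$ lie below~$\Omega_N$. If the path had another $\psi$-node after $q''$, then the first such node would thus have level below~$N$. This shows $q''=q'$. In particular $q'$ has level below $N$, so that it does not lie on the route of the marker of~$p$. We obtain $f(p)=q'$.

By the equality case of \eqref{eq:sums}, the subtree of the marker of $q'$ is filled by the subtree of the marker of~$p$. Hence each summand of $\delta$ enters a summand of~$\delta'$. Another application of \eqref{eq:sums} yields $\delta\leq\delta'\leq\delta^*$ and thus $p\leq q$.
\end{proof}

To attach a label to a node, we use a directed cycle of length two.

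\begin{definition}
For $\gamma<\kappa_r$ we define a rooted digraph $D_r(\gamma)$. The digraph $D_0(\gamma)$ consists of $\gamma+2$ parallel edges from the root to a second vertex. To obtain $D_{r+1}(\gamma)$, start with the nodes of $T(\gamma)$ and add a new root as the parent of the old one. For each node $s$ of $T(\gamma)$, add
\begin{enumerate}[label=(\roman*)]
\item $|s|+1$ parallel edges from the parent of $s$ to $s$, and
\item a new copy of $D_r(\ell(s))$, with root $s'$, as well as one edge from $s$ to $s'$ and one edge from $s'$ to~$s$.
\end{enumerate}
The cycles on $s,s'$ that are created at any stage of this recursion are called \emph{links}.
\end{definition}

\begin{proposition}\label{prop:lower}
The digraphs $D_r(\gamma)$ have no $(4r+2)$-alternating path. If $D_r(\gamma)$ has a weak immersion into $D_r(\gamma')$, then we have $\gamma\leq\gamma'$. The same holds for the simple planar digraphs that result from subdividing each edge once, with $4r+4$ in place of $4r+2$.
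\end{proposition}
\begin{proof}
The simple graph that underlies $D_r(\gamma)$ is a tree. All edges outside the links point away from the root, and a path from the root crosses at most $r$ links. A pivot of a thread is thus either the vertex closest to the root or an end of one of its at most $2r$ link edges. So there are at most $4r+1$ pivots.

The second claim is clear for $r=0$. Let $f$ be a weak immersion of $D_{r+1}(\gamma)$ into $D_{r+1}(\gamma')$. The links are disjoint, and they are the only directed cycles. Hence the two edges of a link on $s,s'$ are mapped to the two edges of a link on $t,t'$. As $s$ has in-degree at least three while $t'$ has in-degree one, we get $f(s)=t$ and $f(s')=t'$. The edge from $t'$ to $t$ is already in use, and each vertex of the copy attached at $s'$ can be reached from $s'$ within this copy. So this copy is mapped into the copy attached at~$t'$.

It follows that nested links are mapped to nested links. Each node of $T(\gamma)$ starts a chain of $r+1$ nested links, and in $D_{r+1}(\gamma')$ only the nodes of $T(\gamma')$ do so. Thus $f$ maps $T(\gamma)$ into $T(\gamma')$. It weakly increases labels, by induction on~$r$. The $|s|+1$ edges from the parent of $s$ to $s$ yield edge-disjoint paths along the route of~$s$. Hence $f$ is a gap map, and Proposition~\ref{prop:trees-lower} applies.

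In the subdivisions, the original vertices are those with in-degree or out-degree at least two. So a weak immersion of the subdivisions induces one of the original digraphs. A thread in a subdivision becomes a subdivided thread when we remove those of its ends that are new vertices. This destroys at most two pivots.
\end{proof}

\section{Types and their ordinal values}\label{sect:types}

For the upper bound we need a class of orders that is closed under the exclusion of an element. In the present section we describe these orders by formal expressions, and we assign an ordinal to each expression.

\begin{definition}
The \emph{types} and their \emph{levels} are generated as follows.
\begin{enumerate}[label=(\roman*)]
\item The constants $0$ and $1$ have level $0$. For $n\in\mathbb N$, the variable $x_n$ has level $n+1$.
\item The types $\sigma+\tau$ and $\sigma\times\tau$ have the larger of the levels of $\sigma$ and~$\tau$.
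\item If no $x_m$ with $m>n$ is free in $\tau$, then $\mu_n\tau$ is a type of level $n$, in which $x_n$ is bound.
\item If $Q$ has level $0$ and $Y,X$ have level at most $n$, then $\A^w_{n,e}(Q,Y,X)$ is a type of level $n$, for any $e,w$ with $0<e<\omega$ and $e\leq w\leq\omega$.
\end{enumerate}
\end{definition}

The free variables of a type of level $n$ have indices below~$n$. In particular, types of level $0$ are closed. An \emph{environment} $\eta$ assigns a set with a binary relation to each variable. We extend this to an interpretation $[\tau]\eta$ of all types. The elements of $[\tau]\eta$ are finite expressions. The elements of $\eta(x_m)$ that occur in such an expression, in the place of a free variable $x_m$, are called its \emph{$x_m$-entries}.

\begin{definition}
The types $0$ and $1$ denote the orders with no element and with one element. Sums and products denote disjoint unions and componentwise products.

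The set $Z=[\mu_n\tau]\eta$ is the least set that contains an expression $\langle s\rangle$ for each element $s$ of $[\tau]\eta[x_n:=Z]$. Its relation is given by the recursion
\begin{equation*}
\langle s\rangle\leq\langle t\rangle\quad\Leftrightarrow\quad s\leq t\text{ or }\langle s\rangle\leq a\text{ for some $x_n$-entry $a$ of $t$}.
\end{equation*}

The type $\A^w_{n,e}(Q,Y,X)$ denotes a set of weighted trees, ordered by~$\preceq$. These are the trees with labels in $[Q+Y+X]\eta$ such that all weights are at least $e$, all nodes with a label from $Y$ or $X$ are leaves, all nodes with a label from $X$ have weight $e$, and the root has weight $w$ in case $w<\omega$.
\end{definition}

The clause for $\mu_n$ is the one for the Kruskal derivative from~\cite{freund-gap}, with entries in the role of supports. The entries of $\langle s\rangle$ include those that occur inside the $x_n$-entries of~$s$. We often omit $\eta$ and identify a type with its interpretation.

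An inequality $s\leq t$ is always derived from inequalities between entries of $s$ and entries of~$t$. By induction on types, with a side induction on elements in the case of $\mu_n$, we get the following.

\begin{lemma}\label{lem:replace}
Let $s'$ and $t'$ result from $s,t\in[\tau]\eta$ when each entry $a$ is replaced by an element $a'$ from a second environment. Assume that $a'\leq b'$ implies $a\leq b$ whenever $a$ and $b$ are entries of $s$ and $t$ for the same variable. Then $s'\leq t'$ implies $s\leq t$.
\end{lemma}

For a type $\tau$ of level at most $n$ we put
\begin{gather*}
\List_n(\tau)=\mu_n(1+\tau\times x_n),\qquad\Nat_n=\List_n(1),\\
\Path_n(\tau)=\mu_n(\tau+x_n\times\Nat_n\times x_n).
\end{gather*}
The obvious coding is a quasi embedding of the finite sequences over $\tau$, with Higman's order, into $\List_n(\tau)$. In particular $\Nat_n$ codes the natural numbers. Now consider \emph{words} $a_0w_1a_1\dots w_ra_r$ with letters $a_i\in\tau$ and weights $w_i\in\mathbb N$. Such a word lies below $a'_0w'_1a'_1\dots w'_{r'}a'_{r'}$ if there is a strictly increasing $\pi$ with $a_i\leq a'_{\pi(i)}$ and with $w_i\leq w'_j$ for $\pi(i-1)<j\leq\pi(i)$. Sequences with a gap condition of this kind have been studied by L.~Gordeev~\cite{gordeev} and P.~Uftring~\cite{uftring}. We only need a crude bound, which uses the familiar device of splitting at a minimal weight.

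\begin{lemma}\label{lem:words}
There is a quasi embedding of the words over $\tau$ into $\Path_n(\tau)$, such that the entries of a code are entries of the letters.
\end{lemma}
\begin{proof}
A single letter is coded in the first summand. Any other word is split at a minimal weight and coded by this weight and the codes of the two parts. We verify by induction that inequalities are reflected. This is immediate for two single letters, and when a code lies below the code of a part. Otherwise the left parts and the right parts are related, and the minimal weights satisfy $w\leq w'$. We can then combine the two maps $\pi$, since all weights in the second word are at least~$w'$.
\end{proof}

Our ordinal assignment uses functions that behave like the function $\vartheta$ of~\cite{rathjen-weiermann}. For a term $\beta<\Omega_\omega$ we put
\begin{equation*}
\Theta_n\beta=\psi_n(g_n(\beta)+\omega^\beta).
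\end{equation*}
Given a finite set $P$ of terms, we write $g_m(P,\beta)=\max\{g_m(\gamma)\,|\,\gamma\in P\cup\{\beta\}\}$ and
\begin{equation*}
\alpha\lhd_P\beta\quad\Leftrightarrow\quad\alpha<\beta\text{ and }g_m(\alpha)\leq g_m(P,\beta)\text{ for all $m$}.
\end{equation*}

\begin{lemma}\label{lem:theta}
Consider $\beta<\Omega_\omega$ and put $\xi=g_n(\beta)+\omega^\beta$.
\begin{enumerate}[label=(\alph*)]
\item The expression $\Theta_n\beta$ is a term, and $g_m(\Theta_n\beta)=\max\{\xi,g_m(\beta)\}$ for $m\leq n$.
\item If we have $\alpha<\beta$ and $g_n(\alpha)<\xi$, as well as $g_m(\alpha)\leq g_m(P,\Theta_n\beta)$ for all $m<n$, then we get $\Theta_n\alpha\lhd_P\Theta_n\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m\leq n$ and $\zeta\in G_n(\beta)$ we have $G_m(\zeta)\subseteq G_m(\beta)$. This gives $G_m(\xi)=G_m(\beta)$, and (a) follows by (O1). In (b), the inequalities $g_n(\alpha)<g_n(\beta)+\omega^\beta$ and $\omega^\alpha<\omega^\beta$ entail $g_n(\alpha)+\omega^\alpha<\xi$. So we have $\Theta_n\alpha<\Theta_n\beta$. The bounds on $g_m(\Theta_n\alpha)$ follow from (a) for $m\leq n$, and they are trivial for $m>n$.
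\end{proof}

\begin{definition}
The \emph{value} $v(\tau)$ of a type is given by $v(0)=0$, $v(1)=1$, $v(x_n)=\Omega_{n+1}$ and the following clauses, in which $\#$ is the natural sum:
\begin{gather*}
v(\sigma+\tau)=v(\sigma)\mathbin\#v(\tau),\qquad v(\sigma\times\tau)=\omega^{v(\sigma)\mathbin\#v(\tau)},\qquad v(\mu_n\tau)=\Theta_n(v(\tau)),\\
v(\A^w_{n,e}(Q,Y,X))=\Theta_n\bigl(\psi_{n+1}[v(Q),v(Y)+1,0]+\omega^2\cdot v(X)+w\bigr).
\end{gather*}
\end{definition}

Inductively, a type of level $n$ has a value below $\Omega_{n+1}$. So the set $G_{n+1}$ of the triple in the last clause is empty, and we do obtain a term. We also see inductively that $g_0(v(\tau))<\Omega_\omega^2\cdot\Omega$. By (O2), each type of level $0$ has a value below~$\kappa$.

\section{Excluding an element}\label{sect:reduction}

For an element $t$ of a set with a relation, we write $L(t)=\{s\,|\,t\not\leq s\}$. This section shows that $L(t)$ can be described by a type of smaller value whenever $t$ belongs to a type. In the presence of free variables, we assume that such descriptions are given for the entries of~$t$.

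\begin{definition}\label{def:reduction}
Consider $t\in[\tau]\eta$. A \emph{datum} for $t$ assigns, to each $x_l$-entry $a$ of $t$, a type $\rho_a$ of level at most $l$ and a quasi embedding $e_a:L(a)\to[\rho_a]\eta$. Let $P$ be the set of the values $v(\rho_a)$. A \emph{reduction} of $\tau$ at $t$ consists of a type $\tau^t$, whose level is at most that of $\tau$, and a quasi embedding $e_t:L(t)\to[\tau^t]\eta$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each free variable of $\tau^t$ is free in $\tau$ or in some $\rho_a$. Each entry of $e_t(s)$ is an entry of $s$, or an entry of some $e_a(b)$ where $b$ is an entry of~$s$.
\item We have $v(\tau^t)\lhd_Pv(\tau)$.
\end{enumerate}
\end{definition}

If $\tau$ has level $n$, then all elements of $P$ lie below $\Omega_n$, so that $g_n$ vanishes on~$P$. We begin with the crucial case of the construction.

\begin{lemma}\label{lem:trees}
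Consider an element $S$ of $\tau=\A^w_{n,e}(Q,Y,X)$ and a datum for~$S$. Assume that we have reductions $Q^q$, $Y^y$ and $X^x$, with respect to this datum, at all labels $q\in Q$, $y\in Y$ and $x\in X$ that occur in~$S$. Then there is a reduction of $\tau$ at~$S$.
\end{lemma}
\begin{proof}
Throughout the proof, the letters $q,y,x$ range over the labels in $S$, and trees are taken from $\A^\omega_{n,e}(Q,Y,X)$. Let $M$ be the number of nodes of $S$, and let $c$ be an integer above their total weight. Note that we have $e<c$, as well as $w<c$ if $w$ is finite. A node is \emph{heavy} if its weight is at least $c$, and \emph{light} otherwise. If $U$ has a heavy root, then its \emph{trunk} consists of the nodes that are joined to the root by a path of heavy nodes. The subtrees at the nodes of the trunk are the \emph{branches} of~$U$. The subtrees at their light children are the \emph{twigs} of~$U$.

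\medskip\emph{Step 1: Trees that contain $S$.} A tree $U$ with heavy root is \emph{$0$-rich} if for each $y$ the trunk has a node $t$ with $y\leq\ell(t)$, and for each $x$ the tree $U$ has a node $t$ with $x\leq\ell(t)$. It is \emph{$(h+1)$-rich} if it is $h$-rich and, for each $q$, the trunk has a node $t$ with $q\leq\ell(t)$ whose proper descendants include $M$ disjoint $h$-rich branches. A tree with an $h$-rich branch is itself $h$-rich.

Let $S'$ be a subtree of $S$ in which each path from the root has at most $h$ labels from~$Q$. We show by induction on $h$ that $S'\preceq U$ holds for all $h$-rich~$U$. Heavy nodes cannot be overloaded, by the choice of~$c$. A single node with label $y$ is mapped into the trunk. A single node with label $x$ has weight $e$, so that it can be routed to any node of~$U$. If the root of $S'$ has label $q$, then we map it to a node $t$ as in the definition. We immerse the subtrees at its children into disjoint branches, and we extend their routes through the trunk. In particular, we get $S\preceq U$ for any $M$-rich~$U$.

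\medskip\emph{Step 2: Trees that are not rich.} Put $N=n+2+c$. For $e\leq u<c$ we define
\begin{equation*}
B_u=\begin{cases}\A^u_{n,e}(Q,Y,X)&\text{if $u<w$},\\ \text{the variable }z_u:=x_{n+2+u}&\text{if $u\geq w$}.\end{cases}
\end{equation*}
In this step, $z_u$ is interpreted as the set of trees with root weight $u$, ordered by~$\preceq$. So the sum $B$ of the types $B_u$ denotes the trees with a light root, and it has level at most~$N$. For $h,m\in\mathbb N$ we define types of level at most $N$ by
\begin{align*}
Z_{0,0}&=\textstyle\sum_y\A^\omega_{N,c}(Q,Y^y,B)+\sum_x\A^\omega_{n,e}(Q,Y,X^x),\\
Z_{h,m+1}&=\Path_N\bigl(1+(Q+Y)\times\List_N(Z_{h,m}+B)\bigr),\\
Z_{h+1,0}&=Z_{h,0}+\textstyle\sum_q\A^\omega_{N,c}(Q^q,Y+Z_{h,M},B).
\end{align*}
Let $\mathcal Z_{h,m}$ be the set of trees with heavy root that have at most $m$ disjoint $h$-rich branches. By recursion we construct quasi embeddings $\mathcal Z_{h,m}\to Z_{h,m}$, such that all $z_u$-entries of the code of $U$ are twigs of~$U$.

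A tree $U\in\mathcal Z_{0,0}$ is not $0$-rich. If this is witnessed by some $y$, then we contract each twig to a leaf of weight $c$, labelled by the twig itself, and we apply $e_y$ to the labels from $Y$ in the trunk. If it is witnessed by some $x$, then we apply $e_x$ to all labels from~$X$. In each case we obtain an element of the corresponding summand. Inequalities are reflected, in the first case by Lemma~\ref{lem:glue}.

Given $U\in\mathcal Z_{h,m+1}$, we define a path $t_1,\dots,t_r$ that starts at the root. It continues to a heavy child as long as there is one whose branch contains $m+1$ disjoint $h$-rich branches. Each subtree at a child of $t_i$ that does not lie on the path is a twig or belongs to $\mathcal Z_{h,m}$. Let $a_i$ consist of $\ell(t_i)$ and a list of the codes of these subtrees. Let $a_0$ be the element of the summand~$1$. We code the word $a_0|t_1|a_1\dots|t_r|a_r$ according to Lemma~\ref{lem:words}. An inequality between two such words is witnessed by a map $\pi$ with $\pi(0)=0$. We get an immersion by sending $t_i$ to the node $t'_{\pi(i)}$ on the second path, and the subtrees that are listed at $t_i$ into distinct subtrees that are listed at $t'_{\pi(i)}$.

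Finally, consider $U\in\mathcal Z_{h+1,0}$. If $U$ is not $h$-rich, then it has a code in $Z_{h,0}$. Otherwise there is a $q$ such that, for each node $t$ of the trunk with $q\leq\ell(t)$, the branch at $t$ lies in $\mathcal Z_{h,M}$. We contract the maximal branches of this form to leaves of unchanged weight, labelled by their codes in $Z_{h,M}$. The remaining twigs are contracted as before. The remaining labels from $Q$ lie in $L(q)$, so that we can apply~$e_q$. Again, inequalities are reflected by Lemma~\ref{lem:glue}.

We write $\chi$ for the resulting quasi embedding of $\mathcal Z_{M,0}$ into $Z:=Z_{M,0}$.

\medskip\emph{Step 3: Nested derivatives.} We now find a quasi embedding of $L(S)$ into a type $F$ in which no $z_u$ is free. For $w=\omega$ there are no variables $z_u$, and we put $F=Z+B$. Indeed, a tree in $L(S)$ has a light root or belongs to $\mathcal Z_{M,0}$, by Step~1.

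For $w<\omega$ we put
\begin{equation*}
F_c=Z+X,\qquad F_u=\mu_{n+2+u}F_{u+1}\quad\text{for $w\leq u<c$},\qquad F=F_w.
\end{equation*}
The variables $z_w,\dots,z_{c-1}$ are now successively interpreted by $F_w,\dots,F_{c-1}$. Write $V^u$ for the weighted tree that results from $V$ when the root weight is changed to~$u$. Call $V$ \emph{relevant} if it has a light root and occurs as a subtree of some $T\in L(S)$, in such a way that all weights on the path between the two roots are at least~$w$. Each $T\in L(S)$ is relevant and satisfies $T^w=T$.

Let $V$ be relevant. If $V$ is a single node with a label from $X$, then we define $\varphi_c(V)\in F_c$ as this label. Otherwise $V^c$ is a tree with heavy root. It is not $M$-rich: if it were, Step~1 would give $S\preceq V^c$, and the route of the root of $S$, which has weight $w$, could be extended to the root of~$T$. So $\chi(V^c)$ is defined. Its $z_u$-entries are smaller relevant trees $V'$. We replace each of them by $\varphi_u(V')$ to obtain $\varphi_c(V)$. The recursion is completed by
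\begin{equation*}
\varphi_u(V)=\langle\varphi_{u+1}(V)\rangle\in F_u\qquad\text{for $w\leq u<c$}.
\end{equation*}
By construction, each $z_u$-entry of $\varphi_{u+1}(V)$ has the form $\varphi_u(V')$, where $V'$ is a proper subtree of $V$ with root weight $u$ and all nodes strictly between the two roots have weight above~$u$. We claim
\begin{equation*}
\varphi_u(U)\leq\varphi_u(V)\quad\Rightarrow\quad U^u\preceq V^u\qquad\text{for $w\leq u\leq c$}.
\end{equation*}
The proof is by induction on the total size of $U$ and $V$, with a side induction on $c-u$. Let $u=c$. The claim is clear in the summand~$X$. In the summand $Z$, Lemma~\ref{lem:replace} and the induction hypothesis give $\chi(U^c)\leq\chi(V^c)$, as needed. For $u<c$ there are two cases. If $\varphi_{u+1}(U)\leq\varphi_{u+1}(V)$, then we get $U^{u+1}\preceq V^{u+1}$. Only the route of the root of $U$ contains the root of $V$, so that we can lower both root weights. Otherwise we have $\varphi_u(U)\leq\varphi_u(V')$ for a subtree $V'$ as above. We get $U^u\preceq V'$, and the route of the root can be extended to the root of~$V^u$. Hence $\varphi_w$ is a quasi embedding of $L(S)$ into~$F$.

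In both cases, the free variables of $F$ have indices below~$n$. We put
\begin{equation*}
\tau^S=\mu_n\mu_{n+1}F.
\end{equation*}
The two binders are vacuous and do not change the order. They ensure that $\tau^S$ has level~$n$. Property (a) from Definition~\ref{def:reduction} is inherited from the given reductions, since each code is assembled from labels of the tree and their images under $e_q$, $e_y$ and~$e_x$.

\medskip\emph{Step 4: The value decreases.} Write
\begin{equation*}
\Delta=[v(Q),v(Y)+1,0],\qquad\beta=\psi_{n+1}\Delta+\omega^2\cdot v(X)+w,\qquad\xi=g_n(\beta)+\omega^\beta.
\end{equation*}
We have $v(\tau)=\Theta_n\beta=\psi_n\xi$, and $\Delta<\xi\leq g_m(v(\tau))$ for $m\leq n$. Let $E$ be the set of terms $\alpha<\Omega_\omega$ with
\begin{equation*}
g_{n+1}(\alpha)<\Delta,\qquad g_n(\alpha)<\xi,\qquad g_m(\alpha)\leq g_m(P,v(\tau))\quad\text{for all $m<n$}.
\end{equation*}
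We show $v(F)\in E$ by following the construction of~$F$.

The values of $Q,Y,X,Q^q,Y^y,X^x$ are terms $\alpha<\Omega_{n+1}$ with $g_m(\alpha)\leq g_m(P,\beta)$ for $m\leq n$. They lie in $E$, as $g_n$ vanishes on~$P$. The types $\A^u_{n,e}(Q,Y,X)$ with $u<w$ and $\A^\omega_{n,e}(Q,Y,X^x)$ have values $\Theta_n\alpha$ with $\alpha<\beta$ and $g_m(\alpha)\leq g_m(P,\beta)$ for $m\leq n$. Lemma~\ref{lem:theta} yields $\Theta_n\alpha\lhd_Pv(\tau)$, so that these values lie in $E$ by (O2). The values of constants and variables lie in $E$ as well, and $E$ is closed under natural sums and $\alpha\mapsto\omega^\alpha$.

The set $E$ is also closed under $\Theta_l$ for $l>n$. Indeed, for $\alpha\in E$ we have $g_l(\alpha)\leq g_{n+1}(\alpha)<\Delta$. As $\Delta$ is a multiple of $\Omega_\omega$, this gives $g_l(\alpha)+\omega^\alpha<\Delta$, and we can conclude by Lemma~\ref{lem:theta}(a). This covers the binders from Step~3 and those in $\List_N$, $\Nat_N$ and $\Path_N$.

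It remains to consider the types $\A^\omega_{N,c}(Q',Y',B)$ from Step~2, where the values of $Q',Y',B$ are already known to lie in~$E$. Here we have $v(Q')<v(Q)$, or else $Q'=Q$ and $v(Y')<v(Y)$. In both cases $\Delta'=[v(Q'),v(Y')+1,0]$ is smaller than~$\Delta$. Hence $\psi_{N+1}\Delta'+\omega^2\cdot v(B)+\omega$ lies in $E$, and so does its image under~$\Theta_N$.

We have shown $v(F)\in E$, which entails $\alpha:=\Theta_{n+1}(v(F))\in E$. By (O2) we get $\alpha<\psi_{n+1}\Delta\leq\beta$. Now Lemma~\ref{lem:theta}(b) yields $v(\tau^S)=\Theta_n\alpha\lhd_Pv(\tau)$.
\end{proof}

The other type constructors are treated in the traditional way.

\begin{proposition}\label{prop:reduction}
For any $t\in[\tau]\eta$ and any datum for $t$, there is a reduction of $\tau$ at~$t$.
\end{proposition}
\begin{proof}
We use induction on the size of the expression $t$, in which entries count as atoms. For $\tau=1$ we take $\tau^t=0$. For a variable we take $\tau^t=\rho_t$ and the given map~$e_t$. For sums and products we put
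\begin{equation*}
(\sigma+\rho)^s=\sigma^s+\rho,\qquad(\sigma+\rho)^r=\sigma+\rho^r,\qquad(\sigma\times\rho)^{(s,r)}=\sigma^s\times\rho+\sigma\times\rho^r,
\end{equation*}
where $s\in\sigma$ and $r\in\rho$. The quasi embeddings are the obvious ones, and (a) and (b) follow from the induction hypothesis. Trees are covered by Lemma~\ref{lem:trees}.

Now consider $\tau=\mu_n\sigma$ and $t=\langle s\rangle$. For each $x_n$-entry $a$ of $s$, the induction hypothesis provides a reduction $(\tau^a,e_a)$. The types $\tau^a$ have level at most $n$, so that they extend the given datum to a datum for~$s$. Another application of the induction hypothesis yields a reduction $(\sigma^s,e_s)$. We put $\tau^t=\mu_n\sigma^s$, which is a type by property~(a).

If $\langle r\rangle$ lies in $L(t)$, then $r$ lies in $L(s)$ and all $x_n$-entries of $r$ lie in~$L(t)$. The variable $x_n$ is not free in any type of the extended datum. So (a) shows that each $x_n$-entry $b$ of $e_s(r)$ is an $x_n$-entry of~$r$. Recursively, we replace each such $b$ by $e_t(b)$. We call the result $r^*$ and put $e_t(\langle r\rangle)=\langle r^*\rangle$. Property (a) follows by induction on~$r$.

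Assume $\langle r_0^*\rangle\leq\langle r_1^*\rangle$. We derive $\langle r_0\rangle\leq\langle r_1\rangle$ by induction on the size of these elements. If we have $r_0^*\leq r_1^*$, then Lemma~\ref{lem:replace} gives $e_s(r_0)\leq e_s(r_1)$ and hence $r_0\leq r_1$. Otherwise we have $e_t(\langle r_0\rangle)\leq e_t(b)$ for an $x_n$-entry $b$ of $r_1$, and we get $\langle r_0\rangle\leq b$.

To verify (b), put $\alpha=v(\sigma^s)$ and $\beta=v(\sigma)$, and write $v(\tau)=\psi_n\xi$. We have $\alpha\lhd_{P'}\beta$, where $P'$ consists of $P$ and the values $v(\tau^a)\lhd_Pv(\tau)$. By (O2), the latter satisfy $g_n(v(\tau^a))<\xi$. Thus we get $g_n(\alpha)<\xi$, as well as $g_m(\alpha)\leq g_m(P,v(\tau))$ for $m<n$. Lemma~\ref{lem:theta}(b) completes the proof.
\end{proof}

\begin{corollary}\label{cor:reification}
Let $\tau$ be a type of level~$0$. One can assign terms $\leq v(\tau)<\kappa$ to the finite bad sequences in $\tau$, in such a way that proper extensions receive smaller terms.
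\end{corollary}
\begin{proof}
To the empty sequence we assign $v(\tau)$. To a bad sequence $t,s_1,\dots,s_r$ we assign the term that belongs to the bad sequence $e_t(s_1),\dots,e_t(s_r)$ in the type~$\tau^t$. No datum is needed, since types of level $0$ are closed.
\end{proof}

\section{From digraphs to types}\label{sect:structure}

In this section we code the digraphs without a $k$-alternating path in a type of level~$0$. Call a class of digraphs \emph{typable} if, for each type $Q$ of level $0$, its members with vertex labels from $Q$ have a quasi embedding into a type of level~$0$. Here the digraphs are ordered by strong immersions that weakly increase labels. For rooted digraphs we demand that roots are mapped to roots. We can \emph{mark} vertices by giving them labels from new summands, so that an immersion must respect the marks. Sums, products and the types $\List_0$ and $\Nat_0$ will be used without comment.

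\begin{lemma}\label{lem:apex}
If $\C$ is typable, then so is the class of disjoint unions of members of $\C$, and so is the class of digraphs that have a vertex whose deletion leaves a member of~$\C$.
\end{lemma}
\begin{proof}
For the first claim we use lists. For the second, we record the label of the deleted vertex $a$. To the label of each other vertex $x$ we add the number of edges from $a$ to $x$ and the number of edges from $x$ to~$a$.
\end{proof}

The blocks of a digraph are those of its underlying graph, with all parallel edges included. The following construction is modelled on the `portraits' of Liu and Muzi~\cite[Section~4]{liu-muzi}. Our version has finite weights only and allows routes to overlap, which is needed for the sharp bound.

\begin{lemma}\label{lem:blocks}
Let $\C$ be a typable class that is closed under subgraphs and under the reversal of all edges. For each $k$, the connected digraphs that have no $k$-alternating path and have all their blocks in $\C$ form a typable class.
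\end{lemma}
\begin{proof}
We consider connected digraphs $D$ with a root $r$ and with all blocks in~$\C$. Attach an edge from a new vertex to~$r$. Let $\K_n^+$ consist of those $D$ for which each thread that starts with this edge has fewer than $n$ pivots. Define $\K_n^-$ in the same way, with an edge that leaves~$r$. The digraphs in the lemma lie in $\K^+_{k+1}$, for any choice of root. We show by induction on $n$ that $\K_n^+$ and $\K_n^-$ are typable. For $n=0$ these classes are empty. By symmetry it suffices to code $D\in\K_{n+1}^+$.

The \emph{top} of a block is its vertex closest to~$r$. For $x\neq r$, let $D_x$ be the subgraph with root $x$ that is induced by $x$ and the vertices that $x$ separates from~$r$. A block $B$ with top $p$ is \emph{straight} if it has a vertex $q\neq p$, its \emph{sink}, such that each thread between $p$ and $q$ in $B$ is a directed path from $p$ to~$q$. Each edge of $B$ at $p$ or $q$ lies on such a thread. So it leaves $p$ or enters $q$, respectively. For any third vertex $x$ of $B$ there is a thread from $p$ to $x$ through $q$, which cannot be directed. Hence the sink is unique.

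The \emph{spine} is the least set of vertices that contains $r$ and contains the sink of each straight block whose top it contains. A \emph{spine block} is a block with top in the spine. Let $x$ be a vertex of a spine block that is neither its top $p$ nor its sink. Follow the new edge, a directed path from $r$ to $p$, and a thread in the block that is not a directed path from $p$ to~$x$. This produces a pivot before~$x$. Hence $D_x$ lies in $\K_n^+$ or $\K_n^-$, depending on the direction of the last edge. We replace the label of $x$ by the code of $D_x$ from the induction hypothesis. Whenever we code a spine block or a part of it, the top and the sink carry marks in place of their labels.

In each straight spine block $B$ we fix a minimum edge cut between $p$ and $q$ in the underlying graph. Let $m_B$ be its size. The subgraphs induced by the sides of $p$ and $q$ are the \emph{first half} and the \emph{second half} of~$B$. Menger's theorem provides $m_B$ edge-disjoint threads between $p$ and $q$, which we call \emph{lanes}. Each lane is directed and contains exactly one edge of the cut. So all edges of the cut lead from the first half to the second. In each half, we add to the label of every vertex the number of cut edges at this vertex.

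We now form a weighted tree. Its nodes are the vertices of the spine and two nodes $a_B,b_B$ for each straight spine block~$B$. The root is $r$, with weight~$1$. If $B$ has top $p$ and sink $q$, then $p,a_B,b_B,q$ is a sequence of successive children, with
\begin{equation*}
|a_B|=\deg_B(p),\qquad|b_B|=m_B,\qquad|q|=\deg_B(q).
\end{equation*}
The label of a spine vertex consists of its original label and a list of the codes of the non-straight blocks with this top. The label of $a_B$ consists of the codes of $B$ and of its first half. The label of $b_B$ is the code of the second half. All these codes exist since $\C$ is typable. We use four different summands for the root, the other spine vertices, the nodes $a_B$ and the nodes~$b_B$. The tree is an element of a type $\A^\omega_{0,1}(Q',0,0)$ that does not depend on~$D$.

Let $f$ be an immersion between the trees of $D$ and~$D'$. We construct a strong immersion of $D$ into $D'$ that agrees with $f$ on the spine. It suffices to deal with the spine blocks, as the labels then provide immersions of the digraphs~$D_x$. Non-straight blocks are covered by the labels of spine vertices.

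Let $B$ be a straight spine block with top $p$ and sink~$q$. Write $f(a_B)=a_{B'}$ and $f(b_B)=b_{B''}$. For $B'=B''$, the label of $a_B$ provides a strong immersion of $B$ into $B'$ that respects top and sink. For $B'\neq B''$, we immerse the first half of $B$ into the first half of $B'$, and the second half of $B$ into the second half of~$B''$. To each cut edge $xy$ of $B$ we can then assign its own cut edge of $B'$ at the image of $x$, and its own cut edge of $B''$ at the image of~$y$. We continue the former along its lane to the sink of $B'$, and we precede the latter by its lane from the top of~$B''$. The halves that contain these pieces of lanes are not used otherwise, because $b_{B'}$ and $a_{B''}$ are inner nodes of the route of~$b_B$.

Three families of directed paths are still missing:
\begin{itemize}
\item $\deg_B(p)$ paths from $f(p)$ to the top of $B'$,
\item $m_B$ paths from the sink of $B'$ to the top of $B''$, in case $B'\neq B''$,
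\item $\deg_B(q)$ paths from the sink of $B''$ to $f(q)$.
\end{itemize}
We lead them along the routes of $a_B$, $b_B$ and $q$, respectively. In doing so, they cross straight blocks $C$ such that both $a_C$ and $b_C$ lie on the route and outside the range of~$f$. For all $B$ together, at most $|b_C|=m_C$ paths cross a given~$C$. So each of them can use its own lane. The spine vertices that become inner vertices of the extended paths lie on routes and outside the range of~$f$. Hence the immersion is strong.
\end{proof}

To bound the number of times that we pass to blocks, we use the following result. A colouring of the vertices of a graph is \emph{$2$-connected centred} if each non-empty connected subgraph without a cut vertex has a colour that occurs exactly once in it. The \emph{ladder} with $l$ rungs is the $2\times l$ grid.

\begin{theorem}[{\cite[Theorem~1]{ladder}}]\label{thm:ladder}
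For each $l$ there is a $d$ such that every graph that contains no subdivided ladder with $l$ rungs has a $2$-connected centred colouring with at most $d$ colours.
\end{theorem}

\begin{proposition}\label{prop:typable}
For each $k$, the digraphs without a $k$-alternating path form a typable class.
\end{proposition}
\begin{proof}
Assume that the underlying graph of a digraph contains a subdivided ladder with rungs $1,\dots,2k+1$. At the upper end of each even rung, two of the three edges of the ladder both enter or both leave this vertex. There is a path through the ladder that uses all $k$ chosen pairs, since it can change between the rails along the odd rungs. This gives a thread with at least $k$ pivots, and hence a $k$-alternating path.

Let $\mathcal D_d$ be the class of digraphs that have no $k$-alternating path and admit a $2$-connected centred colouring with at most $d$ colours. By Theorem~\ref{thm:ladder} it suffices to show that each $\mathcal D_d$ is typable. This is trivial for $d=0$. Let $\C$ consist of the digraphs that lie in $\mathcal D_d$ after the deletion of at most one vertex. Inductively, this class is typable by Lemma~\ref{lem:apex}. It is closed under subgraphs and reversal. It contains each block of a member of $\mathcal D_{d+1}$, since we can delete a vertex whose colour is unique in the block. So $\mathcal D_{d+1}$ is typable, by Lemmas~\ref{lem:blocks} and~\ref{lem:apex}.
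\end{proof}

\section{The strength of the Liu--Muzi theorem}

We can now combine the two bounds. Let us first comment on the base theory. All types, codes and quasi embeddings in this paper are computed by the recursions that we have given, uniformly in $k$ and~$r$. In Proposition~\ref{prop:reduction} we only need environments and data that are computable, and these can be represented by indices. So all our inductions are arithmetical. The proof of Theorem~\ref{thm:ladder} in~\cite{ladder} is a finite argument with an explicit bound. Hence the previous sections can be carried out in~$\aca$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (i) implies (ii). An infinite descending sequence below $\kappa$ lies below some~$\kappa_r$. Proposition~\ref{prop:lower} turns it into a sequence of simple planar digraphs without a $(4r+4)$-alternating path that is bad for weak immersion. So (ii) implies (iii). By Proposition~\ref{prop:typable}, a counterexample to (i) yields an infinite bad sequence in a type $\tau$ of level~$0$. Corollary~\ref{cor:reification} turns its initial segments into a descending sequence below~$\kappa$. So (iii) implies~(i).

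The maximal order type of a well quasi order is the rank of its tree of finite bad sequences. For fixed $k$ it is thus at most $v(\tau)<\kappa$, for the orders in (i) and a fortiori for those in~(ii). For $k\geq4r+4$ it is at least $\kappa_r$, by Proposition~\ref{prop:lower}.
\end{proof}

\begin{corollary}\label{cor:unprovable}
The theory $\pica$ with full induction does not prove that the digraphs without a $6$-alternating path are well quasi ordered by weak immersion. Over $\aca$, statement (i) of Theorem~\ref{thm:main} is strictly stronger than Friedman's theorem and than the graph minor theorem for bounded tree-width.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:lower} with $r=1$, the first statement implies that $\kappa_1=\psi_0(\Omega_\omega^2\cdot\omega)$ is well founded. This exceeds the proof-theoretic ordinal $\psi_0(\Omega_\omega\cdot\varepsilon_0)$ of $\pica$ (see~\cite{bfps}). The two other theorems are equivalent to the well foundedness of $\psi_0(\Omega_\omega)$, which is provable in $\pica$ and follows from that of~$\kappa$.
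\end{proof}

Finally, we treat the version with labels. Given a countable well order $W$, extend the notation system by constants $\varepsilon_u$ for $u\in W$. These are $\varepsilon$-numbers that are ordered like $W$ and lie below $\psi_00$, and we put $G_n(\varepsilon_u)=\emptyset$. Semantically, one adds the first $\varepsilon$-numbers, in the order type of $W$, to each set $C_0(\xi)$. Facts (O1) and (O2) remain valid. Let $\kappa(W)$ be the order of the terms below $\psi_0(\Omega_\omega^2\cdot\Omega)$ in the extended system.

\begin{theorem}\label{thm:labelled}
Over $\aca$, the theorem of Liu and Muzi with vertex labels from an arbitrary well quasi order is equivalent to the statement that $\kappa(W)$ is well founded for every well order~$W$.
\end{theorem}
\begin{proof}
Let $W$ be a well order. In $T(\gamma)$, a summand $\varepsilon_u$ becomes a leaf. It receives the additional label $u$ from the well order $1+W$, while all other nodes receive the least element. The proof of Proposition~\ref{prop:trees-lower} has two new cases. If $p=\varepsilon_u$, then the subtree of $q$ contains a node $\varepsilon_{u'}$ with $u'\geq u$. This gives $p\leq q$, since all $\psi$-terms lie above the constants. If $q$ is a constant and $p$ is not, then $p$ has no children, so that we have $p=\omega^0<q$. We keep the additional labels in the digraphs $D_r(\gamma)$, with the least element on all further vertices. Proposition~\ref{prop:lower} then turns a descending sequence in $\kappa(W)$ into a bad sequence of labelled digraphs.

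Conversely, let $R$ be a well quasi order. The Kleene--Brouwer order $W$ on its tree of finite bad sequences is a well order. For each such sequence $s$ we add a type $R_s$ of level $0$ and value~$\varepsilon_s$. It denotes the elements $a\in R$ for which $s^\frown a$ is bad. Its reduction at $a$ is $R_{s^\frown a}$, with the identity as quasi embedding. Sections~\ref{sect:types} to~\ref{sect:structure} apply without further change, with all computations relative to~$R$. As the type of the empty sequence denotes $R$, a bad sequence of $R$-labelled digraphs without a $k$-alternating path yields a descending sequence in~$\kappa(W)$.
\end{proof}

\end{document}
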